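\documentclass{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[small]{caption}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Linear-time list recovery of expander codes\\ from connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hemenway and Wootters (2015) that an expander code can be list recovered from erasures in linear time if its inner code is list recoverable. From the local lists we build a single graph in which every codeword that we seek corresponds to a union of connected components. By expansion, the small components account for few of its symbols. It is therefore enough to try each union of large components and treat the missing symbols as erasures.

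The proof is self-contained, and it gives somewhat more than the original: it needs less expansion, tolerates about twice as many erasures, and returns a shorter list.
\end{abstract}

\section{Introduction}

Suppose that a codeword $c$ of a code $\cC \subset \F_q^N$ is sent, and that the receiver learns about each symbol $c_i$ only that it lies in a short list $S_i$. At some positions the receiver may learn nothing at all. The task of finding every codeword that fits this information is \emph{list recovery from erasures}.

Hemenway and Wootters~\cite{HW15} proved that this task can be done in linear time for \emph{expander codes}, and so obtained the first linear-time list recoverable codes of rate close to $1$. In this note we prove their theorem by a simpler argument.

\subsection{List recovery}

Linear-time list recovery began with the low-rate codes of Guruswami and Indyk~\cite{GI03,GI04}. The idea of looking for codewords as well-connected pieces of an auxiliary graph of local candidates goes back to their work. The high-rate case, for erasures, was settled in~\cite{HW15}.

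More recently, Srivastava and Tulsiani~\cite{ST25} and Jeronimo and Singh~\cite{JS25} showed how to list decode expander-based codes from \emph{errors}, and \cite{ST25} treats list recovery as well. These works rest on algorithmic weak regularity lemmas. Their algorithms are randomized and take near-linear time, so they do not imply the theorem of~\cite{HW15}.

\subsection{Expander codes}

In an expander code~\cite{T81,SS96}, symbols sit on the edges of an expander graph, and the symbols around each vertex must form a word of a short inner code. List recovering the inner code leaves at most $L$ candidates at most of the vertices. The difficulty is to glue these candidates together.

The gluing in~\cite{HW15} goes as follows. Two edges at a vertex are declared equivalent if their symbols determine one another, and these local relations are chained into a global one. Small local classes are deleted repeatedly until all surviving classes are large. An expansion lemma then shows that the surviving edges lie in large global classes, and a propagation algorithm computes the possible labelings of each global class. Finally, one guesses a labeling for every large class and decodes from erasures. Ron-Zewi, Wootters and Z\'emor~\cite{RWZ20} tightened this analysis in order to list decode binary expander codes from erasures; they keep both equivalence relations and the deletion process. These two papers are the closest to ours, and we know of no other linear-time gluing argument for these codes.

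\subsection{Our contributions}

We take from~\cite{HW15} the outline of the decoder (recover locally, make one guess for each large piece, correct erasures), and the observation that a short local list allows only boundedly many kinds of edges at a vertex. What is new is the gluing, which is the bulk of their proof.

\begin{enumerate}
\item \textbf{No equivalence classes of edges, and no propagation of symbols.}
We work with statements of the form ``the local codeword at $v$ lies in the set $T$.'' That an edge carries a given symbol can be expressed by such a statement at either endpoint, and we join these two statements by a link. A connected component of the resulting graph is entirely true or entirely false, and its symbols are already written on its links.

\item \textbf{No deletion process.}
The earlier proofs delete edges to force a large minimum degree, and infer that the remaining pieces are large. We leave the graph alone. Each small true component has small \emph{average} degree, so one sum bounds the loss from ignoring all of them.

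\item \textbf{Better parameters.}
A list of size $L$ has $2^L$ subsets, whatever the size $\ell$ of the input lists. So $2^L$ takes the place of $\ell^L$ throughout; see Figure~\ref{fig:compare}.
\end{enumerate}

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|}
\hline
Source & Bound on $\lambda$ & Fraction of erasures & Output list size \\
\hline\hline
\cite{HW15} & $\delta_0^2/(12\,\ell^L)$ & $(1-\alpha_0)\,\delta_0(\delta_0-\lambda)/6$ & $\ell^{\,72\,\ell^{2L}/(\delta_0^2(\delta_0-\lambda)^2)}$ \\
\hline
Theorem~\ref{thm:main} & $\delta_0^2/(12\cdot 2^L)$ & $(1-\alpha_0)\,\delta_0^2/3$ & $2^{\,12\cdot 4^L/\delta_0^2}$ \\
\hline
\end{tabular}
\caption{Guarantees for an $(\alpha_0,\ell,L)$-list recoverable inner code of distance $\delta_0$, with $\ell \geq 2$, on a graph with second eigenvalue $\lambda$. Both algorithms are deterministic and run in linear time.}
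\label{fig:compare}
\end{figure}

\section{Definitions and Notation}\label{sec:defs}

\begin{definition}[List recovery from erasures]
An \emph{$(\alpha,\ell)$-input} of length $N$ is a sequence of sets $S_1,\ldots,S_N \subset \F_q$ in which at least $\alpha N$ sets have size at most $\ell$ and the others equal $\F_q$. The positions of the latter are \emph{erased}. A word $c$ is \emph{consistent} with the input if $c_i \in S_i$ for all $i$. A code is \emph{$(\alpha,\ell,L)$-list recoverable from erasures} if no $(\alpha,\ell)$-input has more than $L$ consistent codewords.
\end{definition}

Throughout, $H=(V,E)$ is a simple $d$-regular graph with $n$ vertices and $N=nd/2$ edges, and $\lambda$ is the second-largest eigenvalue of its normalized adjacency matrix $A$. The edges at each vertex are ordered arbitrarily. For $c \in \F_q^E$, let $c|_v \in \F_q^d$ be the restriction of $c$ to the edges at $v$. We index the coordinates of a word at $v$ by those edges.

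\begin{definition}[Expander code~\cite{T81,SS96}]
For a linear code $\cC_0 \subset \F_q^d$, let
\[ \cC = \cC(H,\cC_0) = \{ c \in \F_q^E : c|_v \in \cC_0 \text{ for all } v \in V \}. \]
\end{definition}

We write $R_0$ and $\delta_0$ for the rate and the relative distance of $\cC_0$. In running times, field operations and memory accesses have unit cost.

We need two standard facts, and we prove both. The first says that small sets of vertices span few edges.

\begin{lemma}[Alon and Chung~\cite{AC88}]\label{lem:sparse}
Let $\eps > 0$ and $\lambda \leq \eps$. Any set $U$ of $k$ vertices spans at most $\frac{kd}{2}\left(\frac kn+\eps\right)$ edges of $H$.
\end{lemma}

\begin{proof}
Write $\one_U = \frac kn \one + f$, so that $f \perp \one$ and $\|f\|^2 \leq k$. The number of edges spanned by $U$ is
$\frac d2\, \one_U^{\top} A \one_U = \frac d2 \big( \frac{k^2}{n} + f^{\top} A f \big) \leq \frac d2 \big( \frac{k^2}{n} + \eps k \big)$.
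\end{proof}

The second is the folklore erasure decoder for expander codes; versions appear in~\cite{HW15,RWZ20}. Its short proof is in Appendix~\ref{app:erasures}.

\begin{lemma}\label{lem:erasures}
Let $\eps>0$ and $\lambda \leq \eps$. There is a deterministic algorithm that halts in time $O_d(n)$ on every partial word, and that returns $c$ when given a codeword $c \in \cC$ with fewer than $\delta_0(\delta_0-\eps)N$ symbols left blank.
\end{lemma}

\section{Results and constructions}

We will prove the following theorem.

\begin{theorem}\label{thm:main}
Let $\cC_0$ be $(\alpha_0,\ell,L)$-list recoverable from erasures, and assume that
\[ \lambda \leq \frac{\delta_0^2}{12 \cdot 2^L}. \]
Then $\cC(H,\cC_0)$ has rate at least $2R_0-1$, and it is $(\alpha,\ell,L')$-list recoverable from erasures with
\[ 1-\alpha = (1-\alpha_0)\,\frac{\delta_0^2}{3} \qquad\text{and}\qquad L' \leq 2^{\,12\cdot 4^L/\delta_0^2}. \]
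A deterministic algorithm finds all consistent codewords in time $O_{L,\ell,\delta_0,d}(n)$.
\end{theorem}

It yields the main theorem of Hemenway and Wootters, with their constants.

\begin{corollary}[Main theorem of~\cite{HW15}]\label{cor:hw}
Let $\cC_0$ be $(\alpha_0,\ell,L)$-list recoverable from erasures, and assume that $\lambda < \delta_0^2/(12\,\ell^L)$. Then $\cC(H,\cC_0)$ has rate at least $2R_0-1$, and it is $(\alpha,\ell,L')$-list recoverable from erasures in time $O_{L,\ell,\delta_0,d}(n)$, for some $\alpha$ and $L'$ with
\[ 1-\alpha \geq (1-\alpha_0)\,\frac{\delta_0(\delta_0-\lambda)}{6} \qquad\text{and}\qquad L' \leq \ell^{\,72\,\ell^{2L}/(\delta_0^2(\delta_0-\lambda)^2)}. \]
\end{corollary}

\begin{proof}
Since $A$ has trace zero, $\lambda \geq -1/(n-1) \geq -1/d \geq -\delta_0$. Thus $0 < \delta_0-\lambda \leq 2\delta_0 \leq 2$, and the $\alpha$ of Theorem~\ref{thm:main} satisfies the stated inequality. If $\ell \geq 2$, then Theorem~\ref{thm:main} applies, and its list size is small enough because $72\,\ell^{2L}/(\delta_0-\lambda)^2 \geq 18\cdot 4^L$.

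If $\ell=1$, an input with no empty list is a partial word with at most $\delta_0^2N/3$ blanks. By Lemma~\ref{lem:erasures} with $\eps=\delta_0^2/12$, the only possible consistent codeword is the output of the erasure decoder, which we check in linear time. The rate bound holds for every $H$, as shown in Section~\ref{ssec:full}.
\end{proof}

\begin{remark}
In~\cite{HW15}, codes of rate close to $1$ are obtained from Corollary~\ref{cor:hw} by choosing a random linear inner code and a Ramanujan graph of large constant degree. These are then amplified to approach the optimal trade-off between rate and erasures. Neither step depends on how the corollary is proved.
\end{remark}

\section{Recovery procedure and proof of Theorem~\ref{thm:main}}

Fix an $(\alpha,\ell)$-input $(S_e)_{e \in E}$, and put
\[ \eps = \frac{\delta_0^2}{12\cdot 2^L}. \]
We compute local lists in Section~\ref{ssec:local}, read off partial codewords from a graph built on these lists in Section~\ref{ssec:partial}, and complete them in Section~\ref{ssec:full}.

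\subsection{Local lists}\label{ssec:local}

Call a vertex \emph{bad} if more than $(1-\alpha_0)d$ of its edges are erased, and \emph{good} otherwise. If there are $b \geq 1$ bad vertices, then counting the endpoints of erased edges gives
\[ b(1-\alpha_0)d < 2(1-\alpha)N = \tfrac23(1-\alpha_0)\delta_0^2N, \]
so $bd < \frac23\delta_0^2N$. Hence
\begin{equation}\label{eq:bad}
\text{at most } \tfrac23\delta_0^2N \text{ edges have a bad endpoint.}
\end{equation}

For a good vertex $v$, let $\cL_v$ be the set of words of $\cC_0$ consistent with the lists on the edges at $v$. Then $|\cL_v| \leq L$, and $c|_v \in \cL_v$ for every consistent $c \in \cC$. To compute $\cL_v$, try the at most $\ell^d$ choices of symbols on the unerased edges, and for each one solve a linear system for the remaining symbols. There are at most $L$ solutions in all, so this takes time $O_{L,\ell,d}(1)$.

\subsection{Partial codewords from connected components}\label{ssec:partial}

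\begin{definition}[Statement graph]
The \emph{nodes} of the graph $G$ are the pairs $(v,T)$ with $v$ good and $T \subseteq \cL_v$. For each edge $e=uv$ of $H$ with good endpoints and each symbol $\sigma$, the graph $G$ has one \emph{link}, labeled $(e,\sigma)$, between
\[ \big(u,\ \{a \in \cL_u : a_e=\sigma\}\big) \qquad\text{and}\qquad \big(v,\ \{a \in \cL_v : a_e=\sigma\}\big), \]
provided that both sets are nonempty. A connected component of $G$ is \emph{large} if it has more than $\eps n$ nodes, and \emph{small} otherwise.
\end{definition}

The graph $G$ depends only on the input. It has at most $2^Ln$ nodes and $LN$ links, and therefore at most $2^L/\eps$ large components.

Now fix a consistent codeword $c \in \cC$. Call a node $(v,T)$ \emph{true} if $c|_v \in T$, and call a component true if all of its nodes are.

\begin{lemma}\label{lem:cover}
Every link in a true component has a label of the form $(e,c_e)$. For all but at most $\frac56\delta_0^2N$ edges $e$, there is a link labeled $(e,c_e)$ in a large true component.
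\end{lemma}

\begin{proof}
Since $c|_v \in \cL_v$ at every good vertex $v$, each end of a link labeled $(e,\sigma)$ is true if and only if $c_e=\sigma$. This gives the first claim. It also shows that any component containing a true node is true. So if $e$ has good endpoints, then the link $(e,c_e)$ exists and lies in a true component.

Let $X$ be a small true component, with $|X|$ nodes. By the first claim, distinct links of $X$ come from distinct edges of $H$. These edges are spanned by the vertices that occur in the nodes of $X$, and there are at most $|X| \leq \eps n$ such vertices. By Lemma~\ref{lem:sparse}, $X$ has at most $\eps d|X|$ links. Summing over $X$, the small true components together have at most
\[ \eps d \cdot 2^L n = \tfrac16\delta_0^2N \]
links. Adding the edges in~\eqref{eq:bad} gives at most $\frac56\delta_0^2N$ exceptions.
\end{proof}

\subsection{Completing the partial codewords}\label{ssec:full}

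The decoder does not know which large components are true, so it tries every possibility.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An $(\alpha,\ell)$-input $(S_e)_{e\in E}$.}
\KwOut{All consistent codewords of $\cC$.}
Compute $\cL_v$ for every good vertex $v$.\;
Build $G$ and find its large components.\;
\For{each set $\cX$ of large components}{
  Starting from a blank word, write $\sigma$ on $e$ for every link $(e,\sigma)$ in a member of $\cX$. Skip $\cX$ if some edge receives two symbols.\;
  Run the decoder of Lemma~\ref{lem:erasures}. Output the result if it is a consistent codeword that has not yet been output.\;
}
\caption{List recovery from connected components}\label{algo:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The code $\cC$ is defined by $n(1-R_0)d = 2(1-R_0)N$ linear constraints, so its rate is at least $2R_0-1$.

Algorithm~\ref{algo:main} outputs only consistent codewords. Conversely, let $c$ be a consistent codeword, and consider the round in which $\cX$ is the set of large components that are true for $c$. By Lemma~\ref{lem:cover}, the word written in this round is $c$ with at most $\frac56\delta_0^2N$ blanks. As $\eps<\delta_0/6$, this number is less than $\delta_0(\delta_0-\eps)N$, and the erasure decoder returns $c$.

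Each round outputs at most one codeword, and the number of rounds is at most
\[ 2^{\,2^L/\eps} = 2^{\,12\cdot 4^L/\delta_0^2}. \]
This is the bound on $L'$.

It remains to check the running time. The local lists take time $O_{L,\ell,d}(n)$. We store the nodes of $G$ in an array indexed by a vertex and an $L$-bit string. For an edge $e=uv$, only the at most $L$ symbols $a_e$ with $a \in \cL_u$ can give a link. So we can build $G$, and find its components by breadth-first search, in time $O_{L,d}(n)$. Each of the $O_{L,\delta_0}(1)$ rounds then takes time $O_{L,\ell,\delta_0,d}(n)$.
\end{proof}

\section{Conclusion and open questions}

Once the nodes are taken to be \emph{sets} of local codewords, gluing the local lists of an expander code comes down to finding connected components, and the analysis comes down to one count of edges.

Our argument leaves two questions. The first, raised in~\cite{HW15}, is whether errors can be handled in linear time. With errors, a few links may join true nodes to false ones, so that a codeword corresponds to a sparse cut of $G$ and need not be a union of components. The second is whether linear time is possible when $\lambda$ is only polynomially small in $L$, as it is in the near-linear-time algorithms of~\cite{ST25}.

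\appendix

\section{Decoding from erasures in linear time}\label{app:erasures}

\begin{proof}[Proof of Lemma~\ref{lem:erasures}]
While some vertex has at least one but fewer than $\delta_0d$ blank edges, fill them in by solving the linear constraints of $\cC_0$ at that vertex, and abort if there is no solution. By the distance of $\cC_0$ there is at most one solution. So if the input is a codeword $c$ with blanks, we never abort and we write only symbols of $c$. Each vertex is used at most once. If we keep a count of the blanks at each vertex, and a queue of the vertices whose count is below $\delta_0d$, the total time is $O_d(n)$.

Suppose that the loop ends with a nonempty set $F$ of blank edges, touching $k$ vertices. Each of these vertices has at least $\delta_0d$ blank edges, so Lemma~\ref{lem:sparse} gives
\[ \frac{kd}{2}\,\delta_0 \;\leq\; |F| \;\leq\; \frac{kd}{2}\left(\frac kn+\eps\right). \]
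Hence $k \geq (\delta_0-\eps)n$, and $|F| \geq \delta_0(\delta_0-\eps)N$. This is impossible if the input had fewer blanks than that.
\end{proof}

\end{document}
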